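\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\uref}{\mathbf u_{ref}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short proof of existence and uniqueness near Hamel flows\\
for the 2D exterior Navier-Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Guo and Hillairet on steady
Navier-Stokes flows outside a disk. The first constructs solutions close to a
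rotating sink, and a one-parameter family of them when the flux $\phi_0$
exceeds $2$. The second says that the circulation at infinity selects a single
solution near the sink. We obtain uniqueness from one energy identity, found by
testing the vorticity equation with $|x|^2$ times the stream function. It needs
no Fourier decomposition and no bootstrap on the decay. It also extends the
theorem from $21/10<\phi_0\le 3$ and small circulation to all $\phi_0>2$ and all
circulations, with an explicit smallness constant. Existence follows from the
implicit function theorem on a half-cylinder, without any Green function.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B\subset\R^2$ be the open unit disk and $\Omega=\R^2\setminus\overline B$.
We study the stationary Navier-Stokes system
\begin{equation}\label{eq_NS}
\left\{
\begin{aligned}
(\bu\cdot\nabla_x)\bu+\nabla_x p&=\Delta_x\bu &&\text{in }\Omega,\\
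\dv_x\bu&=0 &&\text{in }\Omega,\\
\bu&=\bu^* &&\text{on }\partial B,\\
\bu(x)&\to0 &&\text{as }|x|\to\infty .
\end{aligned}
\right.
\end{equation}
By a solution we mean a pair $(\bu,p)$ that is smooth in $\Omega$, with $\bu$
continuous up to $\partial B$. Leray's method \cite{Leray} does not control the
limit of $\bu$ at infinity, and the Stokes paradox prevents a perturbation
argument around the fluid at rest; see \cite[Chapters V and XII]{Galdi}.
Hillairet and Wittwer \cite{HW} perturbed a fast rotating flow instead. Higaki
\cite{Higaki} perturbed a flow with strong suction by an external force. Guo and
Hillairet \cite{GH} and, independently, Li and Pan \cite{LP} then treated
boundary data with both suction and rotation. In polar coordinates, the
reference flows of all these works have the form
\[
\uref[\phi,\mu]=-\frac{\phi}{r}\,\be_r+\frac{\mu}{r}\,\be_\theta .
\]
We call $\phi$ the flux and $\mu$ the circulation.

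Hamel \cite{Hamel} found that $\uref[\phi,\mu]+\lambda r^{1-\phi}\be_\theta$
also satisfies the equations, for every $\lambda\in\R$. Its boundary value
depends on $\lambda$ and $\mu$ only through $\lambda+\mu$, so uniqueness fails
for \eqref{eq_NS}. When $\phi>2$, these flows can be told apart by
$\mu=\lim_{r\to\infty}ru_\theta$. The two theorems of \cite{GH} show that this
picture survives non-symmetric perturbations of the boundary value. We reprove
both.

For the existence theorem, we consider boundary data
\begin{equation}\label{eq_data}
\bu^*=-\phi_0\be_r+\mu_0\be_\theta+\bv^*,\qquad
\int_0^{2\pi}v_r^*\dd\theta=\int_0^{2\pi}v_\theta^*\dd\theta=0,
\end{equation}
and write $\|\bv^*\|$ for the norm of $(v_r^*,v_\theta^*)$ in $H^{5/2}(\T)^2$,
where $\T=\R/2\pi\mathbb Z$.

\begin{theorem}\label{thm_existence}
Assume that $\phi_0,\mu_0\in\R$ satisfy
\begin{equation}\label{eq_condition}
\phi_0>\frac32\qquad\text{or}\qquad
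\Big(\phi_0\le\frac32\ \text{ and }\ |\mu_0|>(4-\phi_0)\sqrt{3-2\phi_0}\Big).
\end{equation}
There are $\varepsilon,\alpha,C>0$ with the following property. Let $\bu^*$ be
as in \eqref{eq_data}, with $\|\bv^*\|<\varepsilon$.
\begin{itemize}
\item[i)] If $\phi_0\le2$, then for some $\mu$ with $|\mu-\mu_0|\le C\|\bv^*\|$,
problem \eqref{eq_NS} has a solution $\bu=\uref[\phi_0,\mu]+\bv$ satisfying
\begin{equation}\label{eq_bound}
\sup_{x\in\Omega}|x|^{1+\alpha}\big(|\bv|+|x||\nabla_x\bv|\big)
\le C\big(\|\bv^*\|+|\mu-\mu_0|\big).
\end{equation}
\item[ii)] If $\phi_0>2$, such a solution exists for every $\mu$ with
$|\mu-\mu_0|<\varepsilon$.
\end{itemize}
These solutions are smooth up to $\partial B$ whenever $\bv^*$ is smooth.
\end{theorem}

By \eqref{eq_bound}, $r|\bu-\uref[\phi_0,\mu]|\to0$ uniformly in $\theta$, so the
solutions in ii) are pairwise distinct. The norm used for $\bv^*$ in \cite{GH}
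dominates $\|\bv^*\|$. Hence {\bf Theorem \ref{thm_existence}} contains
\cite[Theorem 1]{GH}. The range $\phi_0<0$, first treated in \cite{LP}, costs
nothing extra.

We turn to the main result of \cite{GH}, which we prove in the following
stronger form.

\begin{theorem}\label{thm_uniqueness}
Let $\phi_0>2$ and $\mu\in\R$. Let $(\bu_a,p_a)$ and $(\bu_b,p_b)$ solve
\eqref{eq_NS} with the same $\bu^*$, and set $\bv_i=\bu_i-\uref[\phi_0,\mu]$.
Suppose that, for some $\beta>0$,
\begin{equation}\label{eq_decay}
\sup_{x\in\Omega}|x|^{1+\beta}\big(|\bv_i|+|x||\nabla_x\bv_i|\big)<\infty,
\qquad i=a,b,
\end{equation}
and that
\begin{equation}\label{eq_small}
\sup_{x\in\Omega}|x|\,|\bv_a+\bv_b|<4\big(\sqrt{2\phi_0}-2\big).
\end{equation}
Then $\bu_a=\bu_b$.
\end{theorem}

In \cite[Theorem 2]{GH} the same conclusion is reached for
$\phi_0\in(21/10,3]$ and $\beta_0>0$, under the assumption
\[
|\mu|+\sup_{x\in\Omega}\sum_{i=a,b}\sum_{k=0}^2
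|x|^{1+\beta_0+k}|\nabla_x^k\bv_i|<\varepsilon(\phi_0,\beta_0).
\]
That statement follows from ours, with
$\varepsilon(\phi_0,\beta_0)=4(\sqrt{2\phi_0}-2)$. It is suggested in \cite{GH}
that the bound $\phi_0\le3$ may reflect a bifurcation.
{\bf Theorem \ref{thm_uniqueness}} shows that none occurs near the reference
flow, at fixed $\mu$ and within the class \eqref{eq_decay}. The solutions of
{\bf Theorem \ref{thm_existence}} ii) belong to this class, and
\eqref{eq_small} holds for them when $\varepsilon$ is small. Assumption
\eqref{eq_decay} cannot be dropped, as one sees by taking $\bv_a=0$ and
$\bv_b=\lambda(r^{1-\phi_0}-r^{-1})\be_\theta$ with $\lambda$ small. The papers
\cite{Higaki,LP} also contain uniqueness statements. These hold in the spaces
where the solutions are constructed, mode by mode in $\theta$.

The simplification comes from the choice of multiplier. Let $\bw=\bu_a-\bu_b$
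and let $\psi$ be its stream function, normalized to vanish on $\partial B$. The
usual energy method tests the vorticity equation with $\psi$. This leads to the
integral of $|\bw|^2/|x|^2$, which the Dirichlet integral does not control in
two dimensions. For this reason the proof in \cite{GH} estimates three ranges of
angular frequencies in three different norms, after a bootstrap on their decay.
We test with $|x|^2\psi$ instead. The linear terms then add up to exactly
\[
\int_\Omega|x|^2|\curl_x\bw|^2\dd x+2(\phi_0-2)\int_\Omega|\bw|^2\dd x ,
\]
whatever the value of $\mu$. In the nonlinear terms, the undifferentiated $\psi$
disappears after one integration by parts. No Hardy inequality is needed.

For existence, we keep the plan of \cite{HW,GH}: use the stream function,
separate the angular modes in the linear problem, and adjust $\mu$ when
$\phi_0\le2$. As in \cite{LP}, the correction to $\mu$ is one of the unknowns.
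All of \cite{HW,Higaki,GH,LP} solve each mode by explicit integral formulas and
then estimate them. We only count the roots of a quartic polynomial. The tools
that allow this are classical. The variable $t=\log r$ and exponentially
weighted Sobolev spaces go back to Kondrat'ev \cite{Kondratev}, and rescaling by
the frequency is standard for elliptic problems with a parameter \cite{AV}.
Weighted energy identities in the variable $\log r$ are also known for the
bilaplacian; see for instance \cite{MM}. We have not seen the identity of
{\bf Proposition \ref{prop_identity}} in earlier work. No result of
\cite{HW,Higaki,GH,LP} is used below.

{\bf Section \ref{sec_existence}} transfers the equations to a half-cylinder and
proves {\bf Theorem \ref{thm_existence}}. {\bf Section \ref{sec_uniqueness}}
proves {\bf Theorem \ref{thm_uniqueness}}; it relies only on
{\bf Section \ref{sec_cylinder}}. The roots are located in the appendix.

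\section{Existence theory}\label{sec_existence}

\subsection{The equations on a half-cylinder}\label{sec_cylinder}

Set $t=\log r$, so that $\Omega$ becomes $\Sigma=(0,\infty)\times\T$. Operators
without the subscript $x$ act in the variables $(t,\theta)$:
\[
\nabla\psi=(\psi_t,\psi_\theta),\qquad
\nabla^\perp\psi=(\psi_\theta,-\psi_t),\qquad
\Delta\psi=\psi_{tt}+\psi_{\theta\theta}.
\]
To a function $\psi$ on $\Sigma$ we associate the divergence-free field
\begin{equation}\label{eq_ansatz}
\bu=\uref[\phi_0,\mu]+\bv,\qquad (rv_r,rv_\theta)=\nabla^\perp\psi .
\end{equation}
Every divergence-free $\bv$ with zero flux through circles has this form,
because the $1$-form $rv_r\dd\theta-rv_\theta\dd t$ is then exact. We have
\begin{equation}\label{eq_dictionary}
|\nabla\psi|=|x||\bv|,\qquad
|\nabla\psi|+|\nabla^2\psi|\simeq|x||\bv|+|x|^2|\nabla_x\bv|,
\end{equation}
where $\simeq$ denotes two-sided bounds with absolute constants. Define
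\begin{align*}
L_\mu\psi&=\big(\Delta+(\phi_0-4)\partial_t-\mu\partial_\theta
-2(\phi_0-2)\big)\Delta\psi,\\
Q(f,g)&=\dv\big(\Delta g\,\nabla^\perp f\big)-2f_\theta\Delta g
=\nabla^\perp f\cdot\nabla\Delta g-2f_\theta\Delta g .
\end{align*}

\begin{lemma}\label{lem_reduction}
Let $\psi\in C^\infty(\Sigma)$ and let $\bu$ be given by \eqref{eq_ansatz}. If
$\bu$ satisfies the first equation of \eqref{eq_NS} for some $p$, then
\begin{equation}\label{eq_psi}
L_\mu\psi=Q(\psi,\psi)\quad\text{in }\Sigma .
\end{equation}
Conversely, if \eqref{eq_psi} holds, $\psi\in H^3(\Sigma)$ and $\nabla\psi$ is
bounded, then such a pressure $p\in C^\infty(\Omega)$ exists.
\end{lemma}

\begin{proof}
The vorticity is $\omega=\curl_x\bu=-e^{-2t}\Delta\psi$. The field
$\mathbf G=\Delta_x\bu-(\bu\cdot\nabla_x)\bu$ satisfies
\begin{align*}
\curl_x\mathbf G=\Delta_x\omega-\bu\cdot\nabla_x\omega
&=e^{-2t}\big(\Delta\omega+(\phi_0-\psi_\theta)\omega_t
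-(\mu-\psi_t)\omega_\theta\big)\\
&=-e^{-4t}\big(L_\mu\psi-Q(\psi,\psi)\big).
\end{align*}
This proves the first claim. For the converse, $\mathbf G$ is curl-free, so its
circulation along the circle $|x|=e^t$ does not depend on $t$. Since
$\mathbf G\cdot\be_\theta=\partial_r\omega-u_r\omega
-\frac1{2r}\partial_\theta|\bu|^2$, this circulation equals
\[
\int_\T\big(\omega_t+(\phi_0-\psi_\theta)\omega\big)\dd\theta .
\]
As a function of $t$ it is constant and belongs to $L^2(0,\infty)$. So it
vanishes, and $\mathbf G$ is a gradient.
\end{proof}

\subsection{Function spaces}

In the rest of this section we assume \eqref{eq_condition}. On the mode
$\psi_n(t)e^{in\theta}$, the operator $L_{\mu_0}$ acts as $P_n(\partial_t)$,
where
\begin{equation}\label{eq_Pn}
P_n(s)=(s^2-n^2)\Big[\Big(s-2+\frac{\phi_0}2\Big)^2
-\frac{\phi_0^2}{4}-n^2-i\mu_0n\Big].
\end{equation}
Condition \eqref{eq_condition} enters only through the next lemma, proved in
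{\bf Appendix \ref{app_roots}}.

\begin{lemma}\label{lem_roots}
For all small $\alpha>0$ and all $n\ne0$, the polynomial $P_n$ has two roots
with $\Re s<-\alpha$ and two roots with $\Re s>0$, counted with multiplicity.
\end{lemma}

We fix such an $\alpha$, with $\alpha<\phi_0-2$ in case $\phi_0>2$. We work in
the real Hilbert spaces
\[
X=e^{-\alpha t}H^4(\Sigma),\qquad Y=e^{-\alpha t}L^2(\Sigma),\qquad
Z=\Big\{(g_1,g_2)\in H^{5/2}(\T)^2:\int_\T g_1\dd\theta=0\Big\},
\]
with $\|\psi\|_X=\|e^{\alpha t}\psi\|_{H^4}$ and
$\|f\|_Y=\|e^{\alpha t}f\|_{L^2}$. The operator $L_\mu$ is bounded from $X$ to
$Y$, and the trace $\psi\mapsto\nabla^\perp\psi|_{t=0}$ is bounded from $X$ to
$Z$. By Sobolev's embedding, every $\psi\in X$ is $C^2$ up to $t=0$, and
\begin{equation}\label{eq_sobolev}
|\nabla\psi|+|\nabla^2\psi|\le Ce^{-\alpha t}\|\psi\|_X .
\end{equation}
In particular,
\begin{equation}\label{eq_bilinear}
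\|Q(f,g)\|_Y\le C\|\nabla f\|_{L^\infty}\|g\|_X\le C\|f\|_X\|g\|_X .
\end{equation}

\subsection{The linearized problem}

The linear theory rests on an elementary fact about ordinary differential
equations.

\begin{lemma}\label{lem_ode}
Let $R$ be a polynomial of degree four with no root on the imaginary axis, and
with exactly $k$ roots in $\{\Re s<0\}$, counted with multiplicity. Then
\[
T_R:y\longmapsto\big(R(\partial)y,\ y(0),\dots,y^{(k-1)}(0)\big)
\]
is an isomorphism from $H^4(0,\infty)$ onto $L^2(0,\infty)\times\mathbb C^k$.
\end{lemma}

\begin{proof}
Extend $h\in L^2(0,\infty)$ by zero. Since $|R(i\xi)|\ge c(1+|\xi|)^4$ on $\R$,
the inverse Fourier transform of $\hat h(\xi)/R(i\xi)$ lies in $H^4(\R)$ and
solves $R(\partial)y=h$. Next, a solution of $R(\partial)y=0$ lies in
$H^4(0,\infty)$ if and only if it solves $R_-(\partial)y=0$, where $R_-$ is the
factor of $R$ formed by the $k$ roots with negative real part. This equation has
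order $k$, so it has exactly one solution for each value of
$(y(0),\dots,y^{(k-1)}(0))$. Thus $T_R$ is a bounded bijection.
\end{proof}

For $\psi\in X$ and $\nu\in\R$, put
\[
\mathcal A(\psi,\nu)=\big(L_{\mu_0}\psi,\ \nabla^\perp\psi|_{t=0}+(0,\nu)\big).
\]

\begin{proposition}\label{prop_linear}
If $\phi_0\le2$, then $\mathcal A:X\times\R\to Y\times Z$ is an isomorphism. If
$\phi_0>2$, then $\mathcal A(\cdot,0):X\to Y\times Z$ is an isomorphism.
\end{proposition}

\begin{proof}
Since $\mathcal A$ has real coefficients, we may work with complex-valued
functions. We solve $\mathcal A(\psi,\nu)=(f,g)$ mode by mode, with
$\psi_n\in e^{-\alpha t}H^4(0,\infty)$.

\medskip\noindent\emph{The case $n\neq0$.}
The equations are $P_n(\partial_t)\psi_n=f_n$, $in\psi_n(0)=g_{1,n}$ and
$-\psi_n'(0)=g_{2,n}$. Write
\[
\psi_n(t)=e^{-\alpha t}y_n(|n|t),\qquad
f_n(t)=n^4e^{-\alpha t}h_n(|n|t),\qquad
R_n(s)=n^{-4}P_n(|n|s-\alpha).
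\]
They become
\[
R_n(\partial)y_n=h_n,\qquad y_n(0)=\frac{g_{1,n}}{in},\qquad
y_n'(0)=\frac{\alpha y_n(0)-g_{2,n}}{|n|}.
\]
By {\bf Lemma \ref{lem_roots}}, we can apply {\bf Lemma \ref{lem_ode}} to $R_n$
with $k=2$, so there is exactly one solution. As $|n|\to\infty$, the
coefficients of $R_n$ tend to those of $R_\infty(s)=(s^2-1)^2$, for which $k=2$
as well. Hence $T_{R_n}$ converges in norm to the isomorphism $T_{R_\infty}$,
and the inverses $T_{R_n}^{-1}$ are bounded uniformly in $n$. This gives
$\|y_n\|_{H^4}^2\le C(\|h_n\|_{L^2}^2+n^{-2}|g_n|^2)$. Multiplying by $|n|^7$
and undoing the scaling, we find
\begin{equation}\label{eq_modes}
\sum_{j=0}^4n^{2(4-j)}\big\|\partial_t^j(e^{\alpha t}\psi_n)\big\|_{L^2}^2
\le C\big(\|e^{\alpha t}f_n\|_{L^2}^2+|n|^5|g_n|^2\big),
\end{equation}
with $C$ independent of $n$.

\medskip\noindent\emph{The case $n=0$.}
Since $g_{1,0}=0$, the equations are $P_0(\partial_t)\psi_0=f_0$ and
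$\nu-\psi_0'(0)=g_{2,0}$, with $P_0(s)=s^2(s-2)(s+\phi_0-2)$. We apply
{\bf Lemma \ref{lem_ode}} to $e^{\alpha t}\psi_0$ and to the polynomial
$P_0(s-\alpha)$, whose roots are $\alpha$, $\alpha$, $\alpha+2$ and
$\alpha+2-\phi_0$.

If $\phi_0\le2$, then $k=0$. The differential equation determines $\psi_0$, and
the boundary condition determines $\nu$. If $\phi_0>2$, then $k=1$. The
differential equation determines $\psi_0$ up to a multiple of
$e^{(2-\phi_0)t}$. This function has non-zero derivative at $t=0$, so the
boundary condition with $\nu=0$ fixes the multiple. In both cases the solution
is unique and depends continuously on $(f_0,g_{2,0})$.

\medskip
Summing \eqref{eq_modes} over $n\neq0$ and using Parseval's identity, we obtain a
unique solution $\psi\in X$, with
$\|\psi\|_X+|\nu|\le C(\|f\|_Y+\|g\|_Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_existence}}

Write $\mu=\mu_0+\nu$ and $g=(v_r^*,v_\theta^*)\in Z$. Since
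$L_\mu=L_{\mu_0}-\nu\partial_\theta\Delta$, equation \eqref{eq_psi} and the
boundary condition $\bu=\bu^*$ together read
\begin{equation}\label{eq_F}
\mathcal A(\psi,\nu)-\big(Q(\psi,\psi)+\nu\,\partial_\theta\Delta\psi,\ 0\big)
=(0,g).
\end{equation}
By \eqref{eq_bilinear}, the left-hand side is $\mathcal A$ plus a continuous
quadratic map from $X\times\R$ to $Y\times Z$. It is therefore smooth, it
vanishes at the origin, and its differential there is $\mathcal A$. We now use
{\bf Proposition \ref{prop_linear}}.
\begin{itemize}
\item If $\phi_0\le2$, the inverse function theorem solves \eqref{eq_F} for
$(\psi,\nu)$ when $g$ is small, with $\|\psi\|_X+|\nu|\le C\|g\|_Z$.
\item If $\phi_0>2$, the implicit function theorem solves \eqref{eq_F} for
$\psi$ when $g$ and $\nu$ are small, with $\|\psi\|_X\le C(\|g\|_Z+|\nu|)$.
\end{itemize}
The bound \eqref{eq_bound} follows from \eqref{eq_sobolev} and
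\eqref{eq_dictionary}.

Smoothness comes from standard regularity for the bilaplacian \cite{ADN}: if
$\psi\in H^4_{loc}$ and $\Delta^2\psi\in H^j_{loc}$, then
$\psi\in H^{j+4}_{loc}$, and this holds up to $t=0$ when $\psi(0,\cdot)$ and
$\psi_t(0,\cdot)$ are smooth. Equation \eqref{eq_psi} expresses $\Delta^2\psi$
through derivatives of $\psi$ of order at most three, some of them multiplied by
a first derivative. If $\psi\in H^\ell_{loc}$ with $\ell\ge4$, these terms lie
in $H^{\ell-3}_{loc}$, and so $\psi\in H^{\ell+1}_{loc}$. By induction $\psi$ is
smooth in $\Sigma$, and up to $t=0$ if $\bv^*$ is smooth. Finally,
{\bf Lemma \ref{lem_reduction}} provides the pressure. \qed

\section{Uniqueness of solutions}\label{sec_uniqueness}

In this section, integrals are taken over $\Sigma$ with respect to
$\mathrm dt\dd\theta$. {\bf Theorem \ref{thm_uniqueness}} is a consequence of the
following identity.

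\begin{proposition}\label{prop_identity}
Let $\psi_a,\psi_b\in C^\infty(\Sigma)$ solve \eqref{eq_psi} and satisfy
\begin{equation}\label{eq_decaypsi}
|\nabla\psi_i|+|\nabla^2\psi_i|\le Ce^{-\beta t},\qquad i=a,b,
\end{equation}
for some $C,\beta>0$. Set $\psi=\psi_a-\psi_b$ and $m=\frac12(\psi_a+\psi_b)$.
If $\psi$ and $\nabla\psi$ vanish at $t=0$, then
\begin{equation}\label{eq_identity}
\int|\Delta\psi|^2+2(\phi_0-2)\int|\nabla\psi|^2
=2\int m_\theta|\nabla\psi|^2-\int(\nabla^\perp m\cdot\nabla\psi)\,\Delta\psi .
\end{equation}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm_uniqueness}]
The flux of $\bv_i$ through the circle $|x|=r$ does not depend on $r$, and it is
$O(r^{-\beta})$ by \eqref{eq_decay}. So it is zero, and $\bu_i$ has the form
\eqref{eq_ansatz} for some $\psi_i\in C^\infty(\Sigma)$. This function solves
\eqref{eq_psi} by {\bf Lemma \ref{lem_reduction}} and satisfies
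\eqref{eq_decaypsi} by \eqref{eq_dictionary}. As $\bu_a=\bu_b$ on $\partial B$,
we have $\nabla\psi=0$ at $t=0$. Adding a constant to $\psi_a$, we also have
$\psi=0$ there.

Let $\eta=\sup|\nabla m|=\frac12\sup|x||\bv_a+\bv_b|$. Young's inequality bounds
the right-hand side of \eqref{eq_identity} by
\[
\int|\Delta\psi|^2+\Big(2\eta+\frac{\eta^2}4\Big)\int|\nabla\psi|^2 .
\]
Assumption \eqref{eq_small} says that $(\eta+4)^2<8\phi_0$, that is,
$2\eta+\eta^2/4<2(\phi_0-2)$. Therefore $\nabla\psi=0$, and $\bu_a=\bu_b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_identity}}

Subtracting the two equations gives $L_\mu\psi=Q(m,\psi)+Q(\psi,m)$. Hence, for
$\chi\in C_c^\infty(\Sigma)$,
\begin{multline}\label{eq_weak}
\int\Delta\psi\,\big(\Delta\chi+(4-\phi_0)\chi_t+\mu\chi_\theta
-2(\phi_0-2)\chi\big)\\
=-\int\big(\Delta\psi\,\nabla^\perp m+\Delta m\,\nabla^\perp\psi\big)
\cdot\nabla\chi
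-2\int\big(m_\theta\Delta\psi+\psi_\theta\Delta m\big)\chi .
\end{multline}
By \eqref{eq_decaypsi}, the coefficients of $\chi$ and of its derivatives are
$O(e^{-\beta t})$. So \eqref{eq_weak} extends to $\chi\in H^2_0(\Sigma)$. In
particular it holds for $\chi=\zeta(t-T)\psi$, where $T>0$ and $\zeta$ is smooth,
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. By
\eqref{eq_decaypsi} again, $\psi$, $\nabla\psi$ and $\nabla^2\psi$ are bounded.
Letting $T\to\infty$, dominated convergence gives \eqref{eq_weak} with
$\chi=\psi$.

We evaluate the resulting terms with the pointwise identities
\begin{align*}
\nabla^\perp\psi\cdot\nabla\psi&=0,\\
\psi_t\Delta\psi&=\dv(\psi_t\nabla\psi)-\tfrac12\partial_t|\nabla\psi|^2,\\
\psi_\theta\Delta\psi&=\dv(\psi_\theta\nabla\psi)
-\tfrac12\partial_\theta|\nabla\psi|^2,\\
\psi\Delta\psi&=\dv(\psi\nabla\psi)-|\nabla\psi|^2,\\
(m_\theta\Delta\psi+\psi_\theta\Delta m)\psi
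&=\dv\big(\psi m_\theta\nabla\psi+\psi\psi_\theta\nabla m\big)
-\partial_\theta\big(\psi\,\nabla m\cdot\nabla\psi\big)-m_\theta|\nabla\psi|^2 .
\end{align*}
Each expression to which $\dv$, $\partial_t$ or $\partial_\theta$ is applied on
the right vanishes at $t=0$, and is $O(e^{-\beta t})$ together with its
gradient. These derivatives therefore integrate to zero. What remains of
\eqref{eq_weak} with $\chi=\psi$ is \eqref{eq_identity}. \qed

\appendix

\section{Proof of Lemma \ref{lem_roots}}\label{app_roots}

Let $n\neq0$ and $z_n=\phi_0^2/4+n^2+i\mu_0n$. By \eqref{eq_Pn}, the roots of
$P_n$ are $\pm|n|$ and $2-\phi_0/2\pm\sqrt{z_n}$, with the principal square
root. Put $\rho_n=\Re\sqrt{z_n}$. From $2\rho_n^2=|z_n|+\Re z_n$ we get
$\rho_n\ge\rho_1>|\phi_0|/2$. So the two roots with the plus sign have positive
real part. The other two have real part at most
$\max(-1,\,2-\phi_0/2-\rho_1)$.

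It remains to check that $\rho_1>2-\phi_0/2$. This is clear if $\phi_0\ge4$. Let
$\phi_0<4$. Since $\Im\sqrt{z_1}=\mu_0/(2\rho_1)$, the number $\rho_1$ is the
zero of the increasing function
\[
F(\rho)=\rho^2-\frac{\mu_0^2}{4\rho^2}-\frac{\phi_0^2}4-1,\qquad\rho>0 .
\]
Now
\[
F\Big(2-\frac{\phi_0}2\Big)=3-2\phi_0-\frac{\mu_0^2}{(4-\phi_0)^2},
\]
and this is negative exactly when \eqref{eq_condition} holds. \qed

\end{document}
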